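\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Restrictions to cocompact subgroups]{Restrictions of mod $p$ and $p$-adic representations of $\GL_2(\Q_p)$ to cocompact subgroups}
\author{Claude}
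\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a subgroup of $\GL_2(\Q_p)$ with finitely many orbits on the Bruhat--Tits tree, such as the preimage of a lattice in $\mathrm{PGL}_2(\Q_p)$. We find all $\Gamma$-equivariant maps between infinite-dimensional irreducible smooth mod $p$ representations of $\GL_2(\Q_p)$. They commute with $\SL_2(\Q_p)$, apart from a family of maps out of the Steinberg representation, which is parametrized by automorphic forms for $\Gamma$. For $p\geq 5$ we prove a similar rigidity theorem for unitary Banach representations. It follows that an absolutely irreducible two-dimensional representation $V$ of $G_{\Q_p}$ is determined, up to twist, by the action of $\Gamma$ on the Banach space $\Pi(V)$. We also compute the socle of a tensor product of two irreducible mod $p$ representations.
\end{abstract}

\maketitle

\section{Introduction}

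Let $p$ be a prime and let $G=\GL_2(\Q_p)$. We ask whether the representations of $G$ that occur in the mod $p$ and $p$-adic Local Langlands Correspondences can be recovered from their restrictions to a lattice. For complex unitary representations of a simple real Lie group with trivial center, this question was answered by Cowling--Steger \cite{CS}: irreducible representations outside the discrete series stay irreducible and pairwise inequivalent on a lattice. See also Bishop--Steger \cite{BS}. With mod $p$ or $p$-adic coefficients, the closest results concern the Borel subgroup. Restriction to it was studied by Berger \cite{Ber10} and underlies Colmez's construction of the correspondence \cite{Col}. Pa\v{s}k\=unas \cite{Pas07} showed, over any non-archimedean local field, that a Borel-equivariant map from a non-special irreducible mod $p$ representation to a smooth representation is equivariant for the whole group. These arguments use compact groups of unipotent matrices, and a lattice contains no such group. The archimedean arguments use Haar measure, which is not available with our coefficients. We know of no earlier treatment of lattices in this setting. Here we treat them together with all other cocompact subgroups.

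We write $S=\SL_2(\Q_p)$ and $X$ for the Bruhat--Tits tree of $G$. A subgroup $\Gamma\subset G$ is called \emph{cocompact} if it has finitely many orbits on the vertices of $X$. It need not be closed or arithmetic. The main example is the preimage of a discrete cocompact subgroup of $\mathrm{PGL}_2(\Q_p)$; such a discrete group is virtually free. Note that $\Gamma S=\{g\in G:\det g\in\det\Gamma\}$. Characters of $\Q_p^\times$ are viewed as characters of $G$ through the determinant. Let $\St$ be the mod $p$ Steinberg representation. Its twists are called \emph{special}.

\begin{theorem}\label{thmA}
Let $\Gamma\subset G$ be cocompact, and let $\pi$, $\pi'$ be infinite-dimensional irreducible smooth representations of $G$ over $\bar\F_p$.
\begin{enumerate}[(i)]
\item If $\pi$ is not special, or if $\pi'$ is special, then
$$\Hom_\Gamma(\pi,\pi')=\Hom_{\Gamma S}(\pi,\pi').$$
\item If $\pi=\St\otimes\eta$, and $\pi'$ is not special and has central character $\zeta$, then
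$$\Hom_\Gamma(\pi,\pi')\cong\Hom_\Gamma(\pi',\zeta\eta^{-1}).$$
\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item Suppose that $\det\Gamma$ surjects onto $\Q_p^\times/(\Q_p^\times)^2$ and that $\pi$, $\pi'$ have the same central character. Then (i) says that $\Hom_\Gamma(\pi,\pi')=\Hom_G(\pi,\pi')$.
\item The right side of (ii) is a Hecke eigenspace of mod $p$ automorphic forms for $\Gamma$, and the isomorphism is explicit (Proposition~\ref{steinberg}). So the Steinberg representation is exceptional here, as the discrete series is in \cite{CS}.
\item The irreducibility statement of \cite{CS} has no analogue in this generality, since $\pi|_\Gamma$ can have finite-dimensional quotients (Section~\ref{examples}).
\end{itemize}
\end{remark}

Now let $L$ be a finite extension of $\Q_p$, and let $\widehat\St$ be the space of continuous functions $\mathbb P^1(\Q_p)\to L$ modulo constants. All maps between Banach spaces are understood to be continuous.

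\begin{theorem}\label{thmB}
Let $p\geq 5$ and let $\Gamma\subset G$ be cocompact. Let $\Pi$ and $\Pi'$ be admissible unitary $L$-Banach representations of $G$, each having a finite filtration by closed subrepresentations with absolutely irreducible graded pieces. Suppose that no piece of $\Pi$ is a twist of $\widehat\St$ and that no piece of $\Pi'$ is a character. Then
$$\Hom_\Gamma(\Pi,\Pi')=\Hom_{\Gamma S}(\Pi,\Pi'),$$
and this space is finite-dimensional.
\end{theorem}

Neither hypothesis on the graded pieces can be dropped. We do not compute $\Hom_\Gamma(\widehat\St,\Pi')$ in general.

\begin{cor}\label{galois}
Let $p\geq5$ and let $\Gamma$ be cocompact. Let $V$, $V'$ be absolutely irreducible two-dimensional representations of $G_{\Q_p}$ over $L$, and let $\Pi(V)$, $\Pi(V')$ be the Banach representations attached to them. Then $\Hom_\Gamma(\Pi(V),\Pi(V'))\neq0$ if and only if, after a finite extension of $L$, we have $V'\cong V\otimes\eta$ for a unitary character $\eta$ of $\Q_p^\times$ trivial on $\det\Gamma$.
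\end{cor}

The same method applies to tensor products.

\begin{theorem}\label{thmC}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\pi_1$, $\pi_2$ be infinite-dimensional irreducible smooth representations of $G$ over $\bar\F_p$, and let $\zeta_1$ be the central character of $\pi_1$. If $\pi_1$ is special, then $\pi_1\otimes\pi_2$ has no irreducible subrepresentation. Otherwise its socle is $\bigoplus_\eta\St\otimes\eta$, where $\eta$ runs over the characters such that $\pi_2\cong\pi_1\otimes\eta\zeta_1^{-1}$.
\item Let $p$, $\Pi$, $\Pi'$ be as in Theorem~\ref{thmB}, and let $\Pi''$ be a unitary Banach representation of $G$ with no non-zero $S$-fixed vector. Then $\Hom_G(\Pi,\Pi'\,\widehat\otimes\,\Pi'')=0$.
\end{enumerate}
\end{theorem}

We outline the proofs. The group $\Gamma$ is used only once, to show that a $\Gamma$-equivariant map $\phi$ moves supports on the tree by a bounded amount. We call maps with this property quasi-equivariant. The whole group $G$ acts on the space of such maps by conjugation. If this space is finite-dimensional, then $S$ acts trivially on it, which is what we want.

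To bound its dimension, cut the tree at an edge. Some vectors can be represented by functions supported arbitrarily far away on either side of the cut, and $\phi$ must preserve this property. For the cokernel $\pi(r,\lambda)$ of the Hecke operator $T-\lambda$, these vectors form a plane (Section~\ref{quasi}). The idea of intersecting the spans of two half-trees is taken from Hu's canonical diagram \cite{Hu} and Colmez's standard presentations \cite{Col}. Thus $\phi$ is given by a $2\times2$ matrix on each edge. The relations at a vertex force the entries to be values of binary forms, and Cayley's $\Omega$-process together with a comparison of degrees shows that these forms are constant (Section~\ref{generic}). The Steinberg representation has too few relations for this, and the extra maps are found in Section~\ref{special}.

For Banach representations we reduce a stable lattice modulo powers of a uniformizer. The difficulty is that the reduction may contain both $\St$ and the trivial representation, and each of these produces extra maps. We choose a stable lattice in whose reduction the two form a non-split extension, and we show that the extra maps do not survive on such an extension (Sections~\ref{extensions} and~\ref{banach}). Section~\ref{examples} gives examples.

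\section{Basics}

Let $K=\GL_2(\Z_p)$ and let $Z$ be the center of $G$. Let $k$ be a subfield of $\bar\F_p$. Let $\omega:\Q_p^\times\to\F_p^\times$ be the character which is trivial on $p$ and is reduction mod $p$ on $\Z_p^\times$.

\subsection{The tree and the Hecke operator}\label{tree}

A vertex $x$ of $X$ is the homothety class of a $\Z_p$-lattice $\Lambda_x\subset\Q_p^2$. Put $V_x=\Lambda_x/p\Lambda_x$, where different representatives are identified by powers of $p$. If $y$ is a neighbour of $x$, choose $\Lambda_y\subset\Lambda_x$ of index $p$, and let $\iota_{xy}:V_y\to V_x$ be the induced map. Its image is a line $\ell_{xy}$, which is also the kernel of $\iota_{yx}$. Each line in $V_x$ arises from exactly one $y$.

For $0\leq r\leq p-1$ put $\sigma_x=\Sym^rV_x\otimes k$. Then $\bigoplus_x\sigma_x$ is the compact induction $\mathrm{ind}_{KZ}^G\Sym^rk^2$. The Hecke operator is
$$(Tf)_x=\sum_{y\sim x}T_{xy}f_y,\qquad T_{xy}=\Sym^r\iota_{xy}.$$
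It also acts on $\prod_x\sigma_x$. For $\lambda\in k$ we set
$$\pi(r,\lambda)=\Big(\bigoplus_x\sigma_x\Big)\Big/(T-\lambda).$$
This representation has central character $\omega^r$.

When a vertex $x$ is fixed we use the following notation. Choose a basis of $\Lambda_x$, and write $[z,u]=z_1u_2-z_2u_1$ for $z,u\in V_x$. Identify $\sigma_x$ with the forms of degree $r$ in $z$, by sending $u^r$ to $[z,u]^r$. For each neighbour $y$ choose a generator $e_y$ of $\ell_{xy}$, and put
$$a_y=[z,e_y]^r\in\sigma_x,\qquad b_y=T_{yx}(u^r)\in\sigma_y\quad\text{for any $u$ with }[e_y,u]=1.$$
Then
\begin{equation}\label{hecke}
TQ=\sum_{y\sim x}Q(e_y)\,b_y\qquad(Q\in\sigma_x).
\end{equation}
The vector $a_y$ spans the image of $T_{xy}$, and $b_y$ spans the image of $T_{yx}$. So \emph{when an edge is viewed from its other endpoint, the two vectors are interchanged, up to non-zero scalars.}

A \emph{half-tree} $H$ is a component of the complement of an edge, and $H^c$ is the other component. When $x$ is fixed, $H_y$ is the half-tree which contains the neighbour $y$ and not $x$. The ends of $X$ are the lines in $\Q_p^2$. The ends of $H_y$ are the lines whose primitive vectors in $\Lambda_x$ reduce into $\ell_{xy}$.

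The representation $\St$ consists of the locally constant $k$-valued functions on the set of ends, modulo constants. Let $\one_H\in\St$ be the characteristic function of the ends of $H$. As a vector space, $\St$ is generated by the $\one_H$, subject only to the relations
\begin{equation}\label{harmonic}
\one_H+\one_{H^c}=0,\qquad\sum_{y\sim x}\one_{H_y}=0.
\end{equation}

\subsection{Irreducible representations mod $p$}\label{classification}

By \cite{BL94,BL95,Br,Ber12}, every irreducible smooth representation of $G$ over $\bar\F_p$ is admissible, and is a twist of $1$, of $\St$, or of
$$\pi(r,\lambda),\qquad 0\leq r\leq p-2,\quad(r,\lambda)\neq(0,\pm1).$$
All of these are irreducible. We have omitted $r=p-1$ because $\pi(p-1,\lambda)\cong\pi(0,\lambda)$ for $\lambda\neq\pm1$. There is also a non-split exact sequence
\begin{equation}\label{pi01}
0\to\St\to\pi(0,1)\to1\to0,
\end{equation}
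in which the surjection is $f\mapsto\sum_xf_x$.

\subsection{Two lemmas on binary forms}

Fix $x$. Let $\cP_d\subset k^{p+1}$ be the space of vectors $(P(e_y))_{y\sim x}$, where $P$ is a form of degree $d$, and put $\cP_d=0$ for $d<0$. The evaluation map is injective for $d\leq p$, in which case we identify $P$ with its vector of values. It is surjective onto $k^{p+1}$ for $d\geq p$. We give $k^{p+1}$ the coordinatewise product and the standard bilinear form.

\begin{lemma}\label{codes}
Let $0\leq d,d'\leq p-1$.
\begin{enumerate}[(i)]
\item We have $\cP_d^\perp=\cP_{p-1-d}$.
\item We have $\sum_yu_ya_y=0$ in $\sigma_x$ if and only if $(u_y)\in\cP_{p-1-r}$. Any $p$ of the $a_y$ span $\sigma_x$.
\item If $m\in k^{p+1}$ satisfies $m\cP_d\subset\cP_{d'}$, then $m\in\cP_{d'-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ has degree $p-1$, then $\sum_yP(e_y)=-\sum_{v\in\F_p^2}P(v)=0$. Part (i) follows by comparing dimensions.

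The binomial coefficients $\binom ri$ are non-zero mod $p$. Hence the linear forms on $\sigma_x$ take on the $a_y$ exactly the vectors of values lying in $\cP_r$. This gives (ii), because a non-zero form of degree $r\leq p-1$ cannot vanish on $p$ lines.

In (iii), $m$ is orthogonal to all products of elements of $\cP_d$ and $\cP_{p-1-d'}$. These products span $\cP_{p-1-(d'-d)}$, which is all of $k^{p+1}$ if $d'<d$. Now apply (i).
\end{proof}

\begin{lemma}\label{omega}
Let $m\geq1$ and $n\geq0$, with $m+n\leq p-2$. Let $B$ be a form of degree $n$ in $z$ alone, or in $u$ alone. If the polynomial $[z,u]^mB$ is a linear combination of polynomials $[z,e]^d[u,e]^{d'}$ with $e\in k^2$, then $B=0$.
\end{lemma}

\begin{proof}
Cayley's operator $\Omega=\partial_{z_1}\partial_{u_2}-\partial_{z_2}\partial_{u_1}$ kills each $[z,e]^d[u,e]^{d'}$. By symmetry we may take $B=B(u)$. Put $C=[z,u]^{m-1}B$. By Euler's identity,
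$$\Omega([z,u]^mB)=m\big(\partial_{u_1}(u_1C)+\partial_{u_2}(u_2C)\big)=m(m+n+1)\,C.$$
The integer $m(m+n+1)$ is prime to $p$, so $C=0$.
\end{proof}

\section{Quasi-equivariant maps}\label{quasi}

\subsection{Definition and first properties}

Let $\cO$ be the ring of integers of $L$ and $\varpi$ a uniformizer. Let $A$ be either $k$ or $\cO/\varpi^n$. An $A$-module is called \emph{finite} if it has finite length. Let $M$ and $M'$ be smooth representations of $G$ over $A$.

\begin{definition}
An $A$-linear map $\phi:M\to M'$ is \emph{quasi-equivariant} if, for every $v\in M$, the vectors $g^{-1}\phi(gv)$, for $g\in G$, span a finite module. We write $\cQ(M,M')$ for the module of such maps. The pair $(M,M')$ is \emph{rigid} if $\cQ(M,M')$ is finite.
\end{definition}

The group $G$ acts on $\cQ(M,M')$ by conjugation. Twisting $M$ or $M'$ by a character changes neither this module nor the action of $S$ on it.

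\begin{lemma}\label{sources}
\leavevmode
\begin{enumerate}[(i)]
\item If $M$, $M'$ are admissible and $\Gamma$ is cocompact, then $\Hom_\Gamma(M,M')\subset\cQ(M,M')$.
\item Let $N$ be an $A[G]$-module, let $\Phi:M\to M'\otimes N$ be $G$-equivariant, and let $\xi:N\to A$ be linear. Then $(1\otimes\xi)\Phi\in\cQ(M,M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $G$ as a finite union of double cosets $\Gamma g_iKZ$. By admissibility, $v$ lies in a finite $KZ$-stable submodule $W\subset M$. Likewise, the modules $g_i^{-1}\phi(g_iW)$ lie in a finite $KZ$-stable submodule $W'\subset M'$. If $g=\gamma g_ih$ with $\gamma\in\Gamma$ and $h\in KZ$, then $g^{-1}\phi(gv)=h^{-1}g_i^{-1}\phi(g_ihv)\in W'$.

(ii) If $\Phi(v)=\sum_im_i\otimes n_i$, then $g^{-1}(1\otimes\xi)\Phi(gv)=\sum_i\xi(gn_i)m_i$ lies in the span of the $m_i$.
\end{proof}

\begin{lemma}\label{rigid}
\leavevmode
\begin{enumerate}[(i)]
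\item If $(M,M')$ is rigid, then every element of $\cQ(M,M')$ commutes with $S$.
\item If $(M,M')$ is rigid and $N$ is an $A[G]$-module which is free over $A$, then the image of any $G$-equivariant map $M\to M'\otimes N$ is fixed by $1\otimes S$.
\item Suppose that $M$ and $M'$ have finite $G$-stable filtrations with graded pieces $M_i$ and $M'_j$. If all the pairs $(M_i,M'_j)$ are rigid, then so is $(M,M')$.
\item If $\eta$ is a character and $M'$ is admissible of finite length, then $(\eta,M')$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Any linear action of $S$ on a finite $A$-module is trivial. Indeed, the automorphism group of such a module is a torsion group. So the kernel of the action contains a non-trivial unipotent element, and hence equals $S$. This proves (i).

For (ii), every $(1\otimes\xi)\Phi$ commutes with $S$, by (i) and Lemma~\ref{sources}. As $N$ is free, we get $(g\otimes g)\Phi(v)=\Phi(gv)=(g\otimes1)\Phi(v)$ for $g\in S$.

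A quasi-equivariant map which factors through a quotient of $M$, or takes values in a subrepresentation of $M'$, remains quasi-equivariant when viewed as such. So $\cQ$ is left exact in each variable, which gives (iii).

For (iv) we may take $\eta=1$. An element of $\cQ(1,M')$ is a vector spanning a finite subrepresentation, so it lies in $M'^S$. The subrepresentation $M'^S$ is finitely generated, $Z$ acts locally finitely on it, and $ZS$ has finite index in $G$. Hence it is finite.
\end{proof}

\subsection{Half-trees}

From now until Section~\ref{banach} we take $A=k$. Suppose that $M$ is generated by a finite-dimensional $KZ$-stable subspace $W$. For $x=g\cdot[\Z_p^2]$ put $W_x=gW$. For a half-tree $H$ define
$$M[H]=\bigcap_{R\geq1}\ \sum_{d(x,H^c)\geq R}W_x.$$
If $e$ is the edge separating $H$ from $H^c$, put $M_e=M[H]\cap M[H^c]$.

\begin{lemma}\label{local}
Let $M$ and $M'$ be two such representations, and let $\phi\in\cQ(M,M')$. Then $\phi(M[H])\subset M'[H]$ and $\phi(M_e)\subset M'_e$.
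\end{lemma}

\begin{proof}
The vectors $g^{-1}\phi(gw)$, for $g\in G$ and $w\in W$, span a finite-dimensional space. It lies in the sum of the spaces $W'_y$ over some ball of radius $R_0$ about $[\Z_p^2]$. Therefore $\phi(W_x)\subset\sum_{d(x,y)\leq R_0}W'_y$ for every $x$. Both claims follow.
\end{proof}

Taking $\phi$ to be the identity shows that $M[H]$ does not depend on $W$. A locally constant function supported on the ends of $H$ is a combination of the $\one_{H'}$ with $H'$ arbitrarily deep in $H$, so it lies in $\St[H]$. In particular $\one_H=-\one_{H^c}$ lies in $\St_e$.

\subsection{Vertices and edges for $\pi(r,\lambda)$}

Let $M=\pi(r,\lambda)$ with $0\leq r\leq p-1$. We take $W_x$ to be the image of $\sigma_x$.

\begin{lemma}\label{relations}
Fix a vertex $x$. Then $\sum_y(u_ya_y+v_yb_y)=0$ in $M$ if and only if there is a $Q\in\sigma_x$ with
$$v_y=Q(e_y)\ \text{ for all }y,\qquad\text{and}\qquad\sum_yu_ya_y=-\lambda Q\ \text{ in }\sigma_x.$$
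In particular $a_y$ and $b_y$ are linearly independent in $M$, for each $y$.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{hecke}. Conversely, suppose that the sum equals $(T-\lambda)h$. Let $w$ be a vertex in the support of $h$ at maximal distance $d$ from $x$, and suppose that $d\geq1$. The form $h_w$ has degree at most $p-1$, so it does not vanish on all of the $p$ lines pointing away from $x$. By \eqref{hecke}, $(T-\lambda)h$ is then non-zero at a vertex at distance $d+1\geq2$ from $x$, a contradiction. So $h=Q\in\sigma_x$. For the last claim, a form $Q$ which vanishes on $p$ lines is zero.
\end{proof}

\begin{lemma}\label{edge}
If $e$ joins $x$ to $y$, then $M_e=ka_y\oplus kb_y$.
\end{lemma}

\begin{proof}
Write $D_e=ka_y\oplus kb_y$. This plane does not depend on the choice of endpoint. We claim that $D_e$ lies in the sum of the $D_{e'}$ over the other $p$ edges $e'$ at $x$. This sum contains $\sigma_x$, by Lemma~\ref{codes}(ii). It also contains $b_y$, by the relation $TQ=\lambda Q$ for a form $Q$ with $Q(e_y)\neq0$. Iterating the claim on either side of $e$ gives $D_e\subset M_e$.

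Conversely, let $H$ be the half-tree of $e$ containing $x$. An element of $M_e$ has a representative $f^+$ supported in $H$ and a representative $f^-$ supported in $H^c$. Write $f^+-f^-=(T-\lambda)h$. Restricting to $H$ gives
$$f^+=(T-\lambda)(h|_H)-T_{yx}h_x+T_{xy}h_y,$$
so the class of $f^+$ lies in $D_e$.
\end{proof}

\section{The case of $\pi(r,\lambda)$}\label{generic}

\begin{prop}\label{main}
Let $0\leq r,r'\leq p-2$ and $\lambda,\lambda'\in k$. Then $\cQ(\pi(r,\lambda),\pi(r',\lambda'))$ has dimension at most $4$.
\end{prop}

\begin{proof}
Put $s=p-1-r\geq1$ and $s'=p-1-r'\geq1$. Objects attached to $\pi(r',\lambda')$ carry a prime. Let $\phi$ be quasi-equivariant. By Lemmas~\ref{local} and~\ref{edge}, at each vertex $x$ there are vectors $\alpha,\beta,\gamma,\delta\in k^{p+1}$ with
$$\phi(a_y)=\alpha_ya'_y+\beta_yb'_y,\qquad\phi(b_y)=\gamma_ya'_y+\delta_yb'_y.$$
Passing to the other endpoint of an edge interchanges $\alpha_y$ with $\delta_y$, and $\beta_y$ with $\gamma_y$, up to non-zero scalars. Hence:
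\begin{itemize}
\item[$(*)$] $\alpha$ vanishes at all vertices if and only if $\delta$ does, and the same holds for $\beta$ and $\gamma$.
\end{itemize}

For $P\in\cP_s$ we have $\sum_yP(e_y)a_y=0$. Apply $\phi$ and use Lemma~\ref{relations}. We find $\beta\cP_s\subset\cP_{r'}$. By Lemma~\ref{codes}(iii), $\beta$ is a form of degree
$$n=r'-s=r-s',$$
and it is zero if $n<0$. Lemma~\ref{relations} also gives
\begin{equation}\label{R1}
\sum_yP(e_y)\,\alpha_y\,[z,e_y]^{r'}=-\lambda'P(z)\beta(z)\qquad(P\in\cP_s).
\end{equation}
Applying $\phi$ to \eqref{hecke} gives
\begin{equation}\label{R2}
\sum_yQ(e_y)(\gamma_ya'_y+\delta_yb'_y)=\lambda\,\phi(Q)\qquad(Q\in\sigma_x).
\end{equation}

\emph{Step 1: if $\lambda'\neq0$, then $\beta=0$.} We may assume $n\geq0$. Take $P(z)=[z,u]^s$ in \eqref{R1}, with $u$ an indeterminate. We get
$$\sum_y\alpha_y[e_y,u]^s[z,e_y]^{r'}=-\lambda'[z,u]^s\beta(z).$$
Since $s+n=r'\leq p-2$, Lemma~\ref{omega} gives $\beta=0$.

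\emph{Step 2: if $\lambda\neq0$, then $\beta=0$.} Again assume $n\geq0$. Take $Q=a_w$ in \eqref{R2}, for a neighbour $w$ of $x$, and move everything to the left side. By Lemma~\ref{relations}, the vector of coefficients of the $b'_y$ lies in $\cP_{r'}=\cP_{s'}^\perp$. Pairing it with $([z,e_y]^{s'})_y$ shows that
$$\sum_y\delta_y[e_y,u]^r[z,e_y]^{s'}=\lambda\,\beta(u)[z,u]^{s'}$$
holds for $u=e_w$. Both sides are forms of degree $r$ in $u$, and they agree on all $p+1$ lines, so they are equal. Since $s'+n=r\leq p-2$, Lemma~\ref{omega} gives $\beta=0$.

\emph{Step 3: comparison of degrees.} In all cases we now have $\lambda\beta=\lambda'\beta=0$. By \eqref{R1} and Lemma~\ref{codes}(ii), we get $\alpha\cP_s\subset\cP_{s'}$. The right side of \eqref{R2} lies in the span of the $a'_y$, so $\delta\cP_r\subset\cP_{r'}$ by Lemma~\ref{relations}. Thus, at every vertex,
$$\alpha\in\cP_{r-r'},\qquad\delta\in\cP_{r'-r}.$$
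If $r\neq r'$, one of these degrees is negative, and $\alpha=\delta=0$ everywhere by $(*)$. If $r=r'$, then $\alpha$ and $\delta$ are constant vectors.

If $\lambda$ or $\lambda'$ is non-zero, then $\beta=\gamma=0$ everywhere, by Steps 1 and 2 and $(*)$. If $\lambda=\lambda'=0$, then \eqref{R2} and Lemma~\ref{relations} give $\sum_yQ(e_y)\gamma_ya'_y=0$. So $\gamma\cP_r\subset\cP_{s'}$, and
$$\beta\in\cP_n,\qquad\gamma\in\cP_{-n}.$$
As before, $\beta$ and $\gamma$ are zero or constant.

We have shown that at every vertex the four coefficients are independent of $y$. So if $\phi$ vanishes on the plane attached to one edge, it vanishes on the planes attached to the adjacent edges, and hence on all of them. These planes span $\pi(r,\lambda)$. Thus $\phi$ is determined by a single $2\times2$ matrix.
\end{proof}

\section{The case of the Steinberg representation}\label{special}

Let $M=\pi(r,\lambda)$ and let $U$ be a $k[G]$-module. Let $f\in\prod_x(\sigma_x\otimes U)$ satisfy $Tf=\lambda f$; its support need not be finite. If we cut $f$ off to a half-tree, the eigenvalue equation fails only at the cut:
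$$(T-\lambda)(f|_{H_y})=T_{xy}f_y-T_{yx}f_x.$$
We define $\phi_f(\one_{H_y})$ to be the class of this finitely supported function in $M\otimes U$. It changes sign when $x$ and $y$ are exchanged. Its sum over the neighbours $y$ of $x$ is the class of $-(T-\lambda)(f|_{\{x\}})$, which is zero. By \eqref{harmonic} we obtain a linear map $\phi_f:\St\to M\otimes U$.

\begin{prop}\label{steinberg}
The following $G$-modules are isomorphic:
\begin{enumerate}[(a)]
\item the linear maps $\phi:\St\to M\otimes U$ such that $\phi(\one_H)\in M_e\otimes U$ whenever $H$ is a half-tree of the edge $e$;
\item the elements $f\in\prod_x(\sigma_x\otimes U)$ with $Tf=\lambda f$;
\item $\Hom_k(M,U\otimes\omega^r)$.
\end{enumerate}
The map from (b) to (a) is $f\mapsto\phi_f$. For $U=k$, the space (a) is $\cQ(\St,M)$.
\end{prop}

\begin{proof}
The map $f\mapsto\phi_f$ is $G$-equivariant. It is injective, because $a_y$ and $b_y$ are independent and the coefficient of $b_y$ in $\phi_f(\one_{H_y})$ is $-f_x(e_y)$.

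Let $\phi$ be as in (a). At a vertex $x$, write $\phi(\one_{H_y})=a_y\otimes u_y-b_y\otimes v_y$. The sum over $y$ vanishes. By Lemma~\ref{relations} there is an $f_x\in\sigma_x\otimes U$ with
$$b_y\otimes v_y=T_{yx}f_x,\qquad\sum_ya_y\otimes u_y=\lambda f_x.$$
The first relation in \eqref{harmonic} gives $a_y\otimes u_y=T_{xy}f_y$. Hence $Tf=\lambda f$ and $\phi=\phi_f$.

To compare (b) and (c), write $\det(\Lambda_x,\Lambda_x)=p^m\Z_p$, and let $[u,v]_x$ be the reduction of $p^{-m}\det(u,v)$, for $u,v\in\Lambda_x$. This is a well-defined form on $V_x$. It satisfies
$$[gu,gv]_{gx}=\omega(\det g)[u,v]_x,\qquad[\iota_{xy}u,v]_x=[u,\iota_{yx}v]_y.$$
Since $r\leq p-1$, the formula $\langle u^r,v^r\rangle=[u,v]_x^r$ defines a perfect pairing on $\sigma_x$. The sum of these pairings identifies $\prod_x(\sigma_x\otimes U)$ with $\Hom_k(\bigoplus_x\sigma_x,U\otimes\omega^r)$, and $T$ is its own transpose. So (b) is identified with (c).

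Finally, let $U=k$. A quasi-equivariant map lies in (a) by Lemma~\ref{local}. Conversely, if $\phi$ lies in (a), then $g^{-1}\phi(g\one_H)$ lies in the plane $M_e$ for all $g$, so $\phi$ is quasi-equivariant.
\end{proof}

\begin{cor}\label{StSt}
The space $\cQ(\St,\St)$ is one-dimensional.
\end{cor}

\begin{proof}
By \eqref{pi01}, it consists of the maps $\phi_f:\St\to\pi(0,1)$ whose composite with $\pi(0,1)\to1$ is zero. This composite sends $\one_{H_y}$ to $f_y-f_x$. So it vanishes exactly when $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We use the classification in Section~\ref{classification} and the inclusion $\St\subset\pi(0,1)$. In case (i) the pair $(\pi,\pi')$ is rigid, by Proposition~\ref{main} or Corollary~\ref{StSt}. Now apply Lemmas~\ref{sources}(i) and~\ref{rigid}(i).

In case (ii), write $\pi'=M\otimes\chi$ with $M=\pi(r,\lambda)$, so that $\zeta=\omega^r\chi^2$. Proposition~\ref{steinberg}, with $U=\chi\eta^{-1}$, gives an isomorphism of $G$-modules
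$$\cQ(\pi,\pi')\cong\Hom_k(M,\omega^r\chi\eta^{-1})=\Hom_k(\pi',\zeta\eta^{-1}).$$
Take $\Gamma$-invariants and use Lemma~\ref{sources}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
Let $\pi$ be irreducible, possibly a character. The pair $(\pi,\pi_1)$ is rigid unless $\pi$ is special and $\pi_1$ is not. When it is rigid, Lemma~\ref{rigid}(ii) gives $\Hom_G(\pi,\pi_1\otimes\pi_2)=0$, since $\pi_2^S=0$.

Now let $\pi=\St\otimes\eta$ and $\pi_1=M\otimes\chi$, with $M=\pi(r,\lambda)$. Put $U=\pi_2\otimes\chi\eta^{-1}$. By Lemmas~\ref{sources}(ii) and~\ref{local}, every $G$-equivariant map $\St\to M\otimes U$ lies in the space (a) of Proposition~\ref{steinberg}. Taking $G$-invariants there gives
$$\Hom_G(\St\otimes\eta,\pi_1\otimes\pi_2)\cong\Hom_G(\pi_1\otimes\eta\zeta_1^{-1},\pi_2).$$
We conclude by Schur's lemma.
\end{proof}

\section{The case of extensions of $1$ by $\St$}\label{extensions}

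In this section $p$ is odd. Let $\tau:\Q_p^\times\to k$ be a non-zero locally constant homomorphism to the additive group of $k$. Consider the locally constant functions $F:\Q_p^2\setminus\{0\}\to k$ for which there is a $c(F)\in k$ with
$$F(tv)=F(v)+c(F)\,\tau(t)\qquad(t\in\Q_p^\times).$$
Let $E_\tau$ be the space of such functions modulo constants. Then $c$ gives an exact sequence
$$0\to\St\to E_\tau\to1\to0.$$
These are the extensions studied in \cite[\S VII.4]{Col}. The space $E_\tau$ does not change when $\tau$ is scaled.

Suppose that $\tau$ is \emph{unramified}, that is, zero on $\Z_p^\times$. Then $E_\tau\cong\pi(0,1)$. Indeed, send the basis vector at $x$ to the function $v\mapsto\max\{n:v\in p^n\Lambda_x\}$ mod $p$. This map is equivariant and kills the image of $T-1$. It is non-zero on $\St$, and its image is not contained in $\St$.

Otherwise we call $\tau$ \emph{ramified}, and we scale it so that $\tau(1+pt)=\bar t$ for $t\in\Z_p$.

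Fix a vertex $x$ and a basis of $\Lambda_x$. Label the neighbours of $x$ by $\F_p\cup\{\infty\}$, with $e_j=(j,1)$ and $e_\infty=(1,0)$. By changing the basis, any two distinct neighbours can be given the labels $0$ and $\infty$.

\begin{lemma}\label{ramified}
Let $\tau$ be ramified and $E=E_\tau$.
\begin{enumerate}[(i)]
\item If $F_j\in E[H_j]$ for $j\in\F_p$ and $\sum_jF_j=0$, then $\sum_{j\in\F_p}j\,c(F_j)=0$.
\item The element $h=\sum_{j\in\F_p^\times}j^{-1}\one_{H_j}$ lies in $E[H_0]\cap E[H_0^c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $w$, let $W_w\subset E$ consist of the functions whose value on a primitive vector of $\Lambda_w$ depends only on its class mod $p^2\Lambda_w$. These spaces are the translates of a finite-dimensional $KZ$-stable subspace. Each contains an element with $c=1$, because $\tau$ vanishes on $1+p^2\Z_p$. Together they contain all the $\one_H$, so they span $E$.

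Let $j\in\F_p$, and let $w\in H_j$ be at distance $N\geq2$ from $x$. Then $\Lambda_w$ has a basis $(t,1)$, $(p^N,0)$, where $t\in\Z_p$ lifts $j$. Let $v=(v_1,v_2)\in\Lambda_x$ be a primitive vector whose line is not an end of $H_j$. Then $d=v_1-tv_2$ is a unit, and $p^Nd^{-1}v\equiv(p^N,0)$ mod $p^2\Lambda_w$. Hence, for $F\in W_w$ and all such $v$,
\begin{equation}\label{far}
F(v)=c(F)\,\tau(v_1-tv_2)+\text{constant}.
\end{equation}

(i) Consider the linear form $\kappa(F)=F(1,0)-F(1,p)$ on $E$. For $F\in W_w$ as above, \eqref{far} gives $\kappa(F)=-c(F)\tau(1-pt)=j\,c(F)$. By linearity, $\kappa=j\,c$ on $E[H_j]$. Now apply $\kappa$ to $\sum_jF_j$.

(ii) We have $h\in\St[H_0^c]\subset E[H_0^c]$. For any $N\geq2$, let $w,w'\in H_0$ be the vertices at distance $N$ with $t=0$ and $t=p$. Choose $F\in W_w$ and $F'\in W_{w'}$ with $c(F)=c(F')=1$. Then $F-F'\in\St$. By \eqref{far}, away from the ends of $H_0$ it equals
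$$\tau(v_1)-\tau(v_1-pv_2)=\overline{v_2/v_1}=h(v),$$
up to a constant. So $h-(F-F')\in\St[H_0]\subset E[H_0]$. As $N$ is arbitrary, $h\in E[H_0]$.
\end{proof}

Call a representation \emph{basic} if it is a twist of some $E_\tau$, or of some $\pi(r,\lambda)$ with $0\leq r\leq p-2$.

\begin{prop}\label{basic}
Let $M$ be basic or a character, and let $M'$ be basic or special. Then $(M,M')$ is rigid.
\end{prop}

\begin{proof}
The case where $M$ is a character is Lemma~\ref{rigid}(iv). A special $M'$ embeds in a basic one. We may ignore twists. In view of Proposition~\ref{main}, three cases remain. Let $\phi\in\cQ(M,M')$.

\emph{Case 1: $M=\pi(r,\lambda)$ and $M'=E_\tau$, with $\tau$ ramified.} Put $s=p-1-r\geq1$. The form $z_1^{s-1}z_2$ vanishes at $e_\infty$ and gives the relation $\sum_{j\in\F_p}j^{s-1}a_j=0$, where $0^0=1$. By Lemmas~\ref{edge} and~\ref{local}, we have $\phi(a_j)\in M'[H_j]$. Let $\Xi$ be the form of degree $r$ with $\Xi(e_y)=c(\phi(a_y))$. Lemma~\ref{ramified}(i) gives
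$$0=\sum_{j\in\F_p}j^s\,\Xi(j,1)=-\Xi(1,0).$$
The second equality holds because $\sum_jj^i$ is $0$ for $1\leq i\leq p-2$ and is $-1$ for $i=p-1$. Thus $c(\phi(a_\infty))=0$. The vertex and the basis were arbitrary, so $c\circ\phi=0$. Therefore $\cQ(M,M')=\cQ(M,\St)\subset\cQ(M,\pi(0,1))$, which is finite-dimensional.

\emph{Case 2: $M=E_\tau$, with $\tau$ ramified, and $M'=\pi(r,\lambda)$.} By Proposition~\ref{steinberg}, we have $\phi|_\St=\phi_f$ for some $f$. By Lemmas~\ref{ramified}(ii), \ref{local} and~\ref{edge}, the vector $\phi(h)$ lies in $ka_0+kb_0$. On the other hand,
$$\phi(h)=\sum_{j\in\F_p^\times}j^{-1}\big(T_{xj}f_j-f_x(e_j)b_j\big).$$
By Lemma~\ref{relations}, there is a form $Q$ of degree $r$ with $Q(1,0)=0$ and $Q(j,1)=j^{-1}f_x(j,1)$ for $j\in\F_p^\times$. The form $z_1Q-z_2f_x$ has degree $r+1\leq p-1$ and vanishes on $p$ lines, so it is zero. Evaluating at $(0,1)$ gives $f_x(e_0)=0$. The vertex and the basis were arbitrary, so $f=0$. Hence $\cQ(M,M')=\cQ(1,M')$, which is finite-dimensional.

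\emph{Case 3: $M=E_\tau$ and $M'=E_{\tau'}$, with $\tau$ and $\tau'$ ramified.} Put $\mu_y=c(\phi(\one_{H_y}))$, so that $\sum_{y\sim x}\mu_y=0$. Apply Lemma~\ref{ramified}(i) in $M'$, with $F_j=j^{-1}\phi(\one_{H_j})$ for $j\neq0$ and $F_0=-\phi(h)$. This is allowed by Lemmas~\ref{ramified}(ii) and~\ref{local}. We get $\sum_{j\in\F_p^\times}\mu_j=0$, and hence $\mu_0+\mu_\infty=0$. So $\mu_y+\mu_{y'}=0$ for any two distinct neighbours of any vertex. As $p$ is odd, all the $\mu_y$ vanish. Thus $\phi(\St)\subset\St$, and there is an exact sequence
$$0\to\cQ(1,M')\to\cQ(M,M')\to\cQ(\St,\St).$$
The outer terms are finite-dimensional, by Lemma~\ref{rigid}(iv) and Corollary~\ref{StSt}.
\end{proof}

\section{Banach representations}\label{banach}

In this section $p\geq5$ and $k=\cO/\varpi$. A \emph{stable lattice} in a unitary Banach representation is an open, bounded, $G$-stable $\cO$-submodule. It is enough to prove our statements after a finite extension of $L$, and we make such extensions freely.

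\subsection{Known results}

We need the following facts. Let $\Pi$ be an absolutely irreducible admissible unitary Banach representation of $G$. It has a central character \cite{DS}.

\begin{enumerate}[(F1)]
\item The representation $\Pi$ is a character, a twist of $\widehat\St$, a continuous induction of a unitary character of the Borel subgroup, or $\Pi(V)$ for a unique absolutely irreducible two-dimensional $V$. The correspondence $V\mapsto\Pi(V)$ is compatible with twists and with the semisimple mod $p$ correspondence \cite{Col,Pas13,CDP}. In particular, the reduction of a stable lattice has finite length. If $\Pi$ is neither a character nor a twist of $\widehat\St$, then its Jordan--H\"older factors are either all infinite-dimensional and non-special, or they are, up to a common twist,
$$\St,\ 1\qquad\text{or}\qquad\St,\ 1,\ \pi_\alpha,$$
each with multiplicity one. Here $\pi_\alpha=\pi(p-3,1)\otimes\omega$.
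\item Among smooth representations with trivial central character, every non-split extension of $1$ by $\St$ is isomorphic to some $E_\tau$, and every extension of $\pi_\alpha$ by $\St$ splits \cite[Th.~VII.4.18, Prop.~VII.4.22]{Col}.
\end{enumerate}

\subsection{Choice of a stable lattice}

The next lemma rests on a version of Ribet's lemma due to Colmez \cite[Prop.~VII.4.5]{Col}. We include the argument.

\begin{lemma}\label{lattice}
Let $\Pi$ be as above, and neither a character nor a twist of $\widehat\St$. Then $\Pi$ has a stable lattice $\Theta$ such that $\Theta/\varpi$ has a finite filtration with basic graded pieces.
\end{lemma}

\begin{proof}
If all the Jordan--H\"older factors are infinite-dimensional and non-special, any stable lattice will do. Otherwise, after a twist, they are as listed in (F1).

We claim that there is a stable lattice whose reduction has socle $\St$. Start with any $\Theta_0$. As long as $\varpi^{-1}\Theta_n/\Theta_n$ has an irreducible subrepresentation other than $\St$, let $\Theta_{n+1}$ be its preimage in $\varpi^{-1}\Theta_n$. Suppose that this process never stops.

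The duals $D_n=\Hom_\cO(\Theta_n,\cO)$ form a decreasing sequence of compact, finitely generated $\cO[[K]]$-modules with an action of $G$. Since $\St$ is not a factor of $\Theta_n/\Theta_0$, we have $\varpi^{-1}\Theta_0\not\subset\Theta_n$, and so $D_n\not\subset\varpi D_0$. As $\Theta_0/\varpi$ has finite length, the images of the $D_n$ in $D_0/\varpi$ stabilize, and the stable image is non-zero. By compactness, $D_\infty=\bigcap_nD_n$ is non-zero. By the irreducibility of $\Pi$ and the duality of \cite{ST}, we get $D_\infty[1/p]=D_0[1/p]$. Hence $\varpi^mD_0\subset D_\infty$ for some $m$. Then $\Theta_n\subset\varpi^{-m}\Theta_0$ for all $n$. This is impossible, because $\varpi^{-m}\Theta_0/\Theta_0$ has finite length. The claim follows.

Let $\Theta/\varpi$ have socle $\St$. By (F2), $\pi_\alpha$ is not a subrepresentation of $(\Theta/\varpi)/\St$. So $1$ is, and its preimage in $\Theta/\varpi$ is a non-split extension, hence some $E_\tau$. The quotient of $\Theta/\varpi$ by $E_\tau$ is $0$ or $\pi_\alpha$.
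\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmB}]
In each graded piece of $\Pi$ and $\Pi'$, choose a stable lattice as in Lemma~\ref{lattice}. If the piece is a character or a twist of $\widehat\St$, choose any stable lattice.

There are stable lattices $\Theta\subset\Pi$ and $\Theta'\subset\Pi'$ which induce scalar multiples of the chosen ones on the graded pieces. By induction, it suffices to check this for an extension $0\to\Pi_1\to\Pi\to\Pi_2\to0$ with given stable lattices $\Theta_1$ and $\Theta_2$. Take a stable lattice in $\Pi$ whose image contains $\Theta_2$, intersect it with the preimage of $\Theta_2$, and add $\varpi^{-N}\Theta_1$ for $N$ large.

For every $n$, the representation $\Theta/\varpi^n$ now has a finite filtration whose pieces are basic or characters. Similarly $\Theta'/\varpi^n$ has one whose pieces are basic or special. By Proposition~\ref{basic} and Lemma~\ref{rigid}(iii), the pair $(\Theta/\varpi^n,\Theta'/\varpi^n)$ is rigid.

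Let $\phi\in\Hom_\Gamma(\Pi,\Pi')$, scaled so that $\phi(\Theta)\subset\Theta'$. Its reduction mod $\varpi^n$ commutes with $S$, by Lemmas~\ref{sources}(i) and~\ref{rigid}(i). This holds for all $n$, so $\phi$ commutes with $S$. Finally, $\Hom_\Gamma(\Theta,\Theta')$ is $\varpi$-adically separated, and its reduction mod $\varpi$ embeds in the finite module $\cQ(\Theta/\varpi,\Theta'/\varpi)$. So it is finitely generated over $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
Keep $\Theta$ and $\Theta'$ as above, and let $\Theta''$ be a stable lattice in $\Pi''$. Let $\Phi$ be $G$-equivariant, scaled so that $\Phi(\Theta)\subset\Theta'\,\widehat\otimes\,\Theta''$. The module $\Theta''/\varpi^n$ is free over $\cO/\varpi^n$. Applying Lemma~\ref{rigid}(ii) for every $n$ shows that the image of $\Phi$ is fixed by $1\otimes S$. So, for each continuous linear form $\xi$ on $\Pi'$, the map $(\xi\otimes1)\Phi$ takes values in $(\Pi'')^S=0$. Hence $\Phi=0$.
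\end{proof}

\begin{proof}[Proof of Corollary~\ref{galois}]
If $V'\cong V\otimes\eta$ with $\eta$ trivial on $\det\Gamma$, then $\Pi(V')\cong\Pi(V)\otimes\eta$ has the same restriction to $\Gamma$ as $\Pi(V)$.

Conversely, by Theorem~\ref{thmB}, the abelian group $G/\Gamma S$ acts by conjugation on the finite-dimensional space $\Hom_\Gamma(\Pi(V),\Pi(V'))$. If this space is non-zero, then after extending $L$ it contains an eigenvector $\phi$, say $g\phi g^{-1}=\eta(\det g)\phi$. The character $\eta$ is trivial on $\det\Gamma$. It is continuous and unitary, as one sees by evaluating this identity on a vector outside the kernel of $\phi$. Thus $\phi$ is a non-zero $G$-equivariant map $\Pi(V)\otimes\eta\to\Pi(V')$ between irreducible admissible representations, and hence an isomorphism. By (F1), $V'\cong V\otimes\eta$.
\end{proof}

\section{Examples}\label{examples}

Let $D$ be a definite quaternion algebra over $\Q$ which is split at $p$, and let $R\subset D$ be an order. Then $\Gamma=R[1/p]^\times$ is a cocompact subgroup of $G$. The $\Gamma$-invariant elements of $\prod_x\sigma_x$ are mod $p$ automorphic forms on $D$ of weight $\Sym^r$, and $T$ is the Hecke operator at $p$. By Proposition~\ref{steinberg}, its $\lambda$-eigenspace is $\Hom_\Gamma(\St,\pi(r,\lambda))$. In particular, the forms killed by $T$ are the $\Gamma$-equivariant maps from $\St$ to the supersingular representation $\pi(r,0)$.

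A cocompact subgroup can also be very small. The matrices
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}p&0\\0&1\end{pmatrix}$$
generate a group which is transitive on the vertices of $X$. So, for $p\geq5$, a continuous map $\Pi(V)\to\Pi(V')$ which commutes with these two matrices commutes with $\SL_2(\Q_p)$.

We finally show that both hypotheses on the graded pieces in Theorem~\ref{thmB} are needed, even for discrete groups. Let $\Gamma_0$ be a torsion-free discrete cocompact subgroup of $\mathrm{PGL}_2(\Q_p)$ which preserves the bipartition of $X$. The finite graph $\Gamma_0\backslash X$ is bipartite and $(p+1)$-regular. By K\"onig's theorem, its edges can be labelled by the $(p+1)$-th roots of unity so that each label occurs once at each vertex. Take $L$ to contain these roots of unity, and lift the labels to $X$.

Define $f:X\to\cO^\times$ by setting $f=1$ at one vertex, and requiring that $f(y)/f(x)$ be the label of the edge $xy$ whenever $x$ is even and $y$ is a neighbour of $x$. Then $Tf=0$. The group $\Gamma_0$ acts on the line spanned by $f$ through a character of order dividing $p+1$. Let $\Gamma\subset G$ be the preimage of the kernel of this character.

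Let $C$ be the module of functions $X\to\cO$ which tend to zero at infinity. Since $T$ is injective on $C/\varpi$, the quotient $C/TC$ is a stable lattice in a Banach representation $\Pi_0$. Its reduction is $\pi(0,0)$, so $\Pi_0$ is admissible and absolutely irreducible. Write $[x]$ for the characteristic function of the vertex $x$. The formulas
$$\one_{H_y}\longmapsto f(y)[x]-f(x)[y]\qquad\text{and}\qquad[x]\longmapsto f(x)$$
define continuous $\Gamma$-equivariant maps $\widehat\St\to\Pi_0$ and $\Pi_0\to L$. Neither commutes with $S$. Indeed, by Proposition~\ref{steinberg} their reductions both correspond to $\bar f$, and $\bar f$ is not $S$-invariant, because it takes distinct values on the neighbours of a vertex.

\begin{thebibliography}{CDP14}

\bibitem[BL94]{BL94} L.~Barthel, R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

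\bibitem[BL95]{BL95} L.~Barthel, R.~Livn\'e, \emph{Modular representations of $\GL_2$ of a local field: the ordinary, unramified case}, J. Number Theory \textbf{55} (1995), 1--27.

\bibitem[Ber10]{Ber10} L.~Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque \textbf{330} (2010), 263--279.

\bibitem[Ber12]{Ber12} L.~Berger, \emph{Central characters for smooth irreducible modular representations of $\GL_2(\Q_p)$}, Rend. Semin. Mat. Univ. Padova \textbf{128} (2012), 1--6.

\bibitem[BS93]{BS} C.~Bishop, T.~Steger, \emph{Representation theoretic rigidity in $\mathrm{PSL}(2,\mathbb R)$}, Acta Math. \textbf{170} (1993), 121--149.

\bibitem[Bre03]{Br} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$, I}, Compositio Math. \textbf{138} (2003), 165--188.

\bibitem[Col10]{Col} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010), 281--509.

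\bibitem[CDP14]{CDP} P.~Colmez, G.~Dospinescu, V.~Pa\v{s}k\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$}, Camb. J. Math. \textbf{2} (2014), 1--47.

\bibitem[CS91]{CS} M.~Cowling, T.~Steger, \emph{The irreducibility of restrictions of unitary representations to lattices}, J. Reine Angew. Math. \textbf{420} (1991), 85--98.

\bibitem[DS13]{DS} G.~Dospinescu, B.~Schraen, \emph{Endomorphism algebras of admissible continuous representations of $p$-adic Lie groups}, Represent. Theory \textbf{17} (2013), 237--246.

\bibitem[Hu12]{Hu} Y.~Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu \textbf{11} (2012), 67--118.

\bibitem[Pa\v{s}07]{Pas07} V.~Pa\v{s}k\=unas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compos. Math. \textbf{143} (2007), 1533--1544.

\bibitem[Pa\v{s}13]{Pas13} V.~Pa\v{s}k\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013), 1--191.

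\bibitem[ST02]{ST} P.~Schneider, J.~Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\end{thebibliography}

\end{document}
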